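\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Third-Order Quantum Golden Rule for Non-Gaussian Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a Lindblad generator for a quantum system coupled with strength $\lambda$ to a stationary environment that need not be Gaussian. Its rates are those of Fermi's golden rule plus a third-order correction fixed by the bispectrum of the environment. For exponentially decaying correlations, its error up to the kinetic time $\lambda^{-2}$ is $O(\lambda^2\ln\lambda^{-1})$, uniformly in the dimension, spectrum and driving of the system. In contrast, every scheme built on two-point correlations alone has a worst-case error of order at least $\lambda$. Our worst-case bound, logarithm included, cannot be improved by any positivity-preserving semigroup. Under an explicit condition, met for instance by a Fermi gas coupled through its density, the logarithm disappears.
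\end{abstract}

\maketitle

The noise acting on a solid-state quantum device is often not Gaussian. Charge fluctuators, conduction electrons and anharmonic phonons have three-point correlations, which modify scattering rates one order beyond Fermi's golden rule. The levels of the device may also be closely spaced or driven, so that the secular treatment of Davies \cite{Davies} does not apply. One would like an equation of Lindblad form \cite{GKSL} that covers this situation with a known error.

Rossi \cite{Rossi} proposed a quantum golden rule for a generic environment, obtained by symmetrizing the Markov limit in time. That rule is of second order and has no error estimate. It is also not of Lindblad form in general. For a noise spectrum $J$, it couples two Bohr frequencies through $J(\frac{\omega+\omega'}{2})$. Positivity of this kernel requires $J(\frac{\omega+\omega'}{2})^2\le J(\omega)J(\omega')$, which fails somewhere for any nonzero $J$ vanishing at infinity. Taj and Rossi \cite{TR} later obtained a Lindblad generator by temporal coarse graining.

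The subsequent work relevant here falls into two groups. The first consists of second-order Lindblad equations with error bounds. For Gaussian environments, coarse graining gives an error $O(\lambda)$ at times of order $\lambda^{-2}$ \cite{ML,SA}. Jump operators built from $\sqrt J$ \cite{KFW} give $O(\lambda^2)$ when $\sqrt J$ is regular enough, as shown by Nathan and Rudner \cite{NR}. For a fixed finite system there are now time-uniform bounds \cite{IM,PC}; the $O(\lambda^2)$ bound of Ref.~\cite{PC} assumes that odd correlations vanish. The second group consists of higher-order time-local expansions \cite{vK,CBG,AN}. These can be very accurate, but they do not guarantee positivity. In the related problem of adiabatic elimination, the Lindblad form holds at second order and can fail at fourth \cite{TESR}.

In this Letter we derive a Lindblad generator for non-Gaussian environments which (i) gives the golden rule and its third-order correction in the semiclassical limit, (ii) follows the exact evolution with the system-independent error bound (\ref{main}), and (iii) has the best possible worst-case order of accuracy when correlations decay exponentially. We also show that the equations of the first group cannot do better than $O(\lambda)$ for such environments. The closest earlier work is Ref.~\cite{NR}, from which we take three ideas: contracting the environment operators inside the exact propagator, factorizing the spectrum, and absorbing total time derivatives in a near-identity transformation. The new steps are the completion of the third-order term to Lindblad form, with no lower bound on the spectrum, and the matching impossibility result.

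Let us first fix the setting. With $\hbar=1$, the Hamiltonian is
\begin{equation}
H=H_S(t)+H_B+\lambda V,\qquad V=\sum_{a=1}^m A_a\otimes B_a ,
\end{equation}
where $A_a$ and $B_a$ are Hermitian and $\|A_a\|\le1$. The system has any finite dimension, and $H_S(t)$ is any locally integrable Hamiltonian defined for all real $t$. At $t=0$ the system is uncorrelated with the environment, whose state $\rho_B$ is stationary and has $\langle B_a\rangle=0$. We work in the interaction picture and call $\Lambda(t)$ the exact reduced evolution. Superoperators are measured in the diamond norm.

The cumulants $\kappa$ are defined by writing each moment as a sum over set partitions of products of cumulants, with the operator order kept inside each block. Let $k_n(t_1,\dots,t_n)$ be the modulus of the cumulant of $B_{a_1}(t_1),\dots,B_{a_n}(t_n)$, maximized over operator orderings and summed over $a_1,\dots,a_n$. With the convention $\hat f(\omega)=\int dt\,e^{i\omega t}f(t)$, we denote by $J_{ca}(\omega)$, $S_{c,ab}(\omega,u)$ and $Q_{dcab}(\omega,v,u)$ the Fourier transforms in $t$ of
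\begin{gather}
C_{ca}(t)=\langle B_c(t)B_a(0)\rangle,\qquad
C_{c,ab}(t,u)=\langle B_c(t)B_a(0)B_b(-u)\rangle,\nonumber\\
\kappa\big(B_d(t-v),B_c(t),B_a(0),B_b(-u)\big),
\end{gather}
respectively, for $u,v\ge0$. Thus $J\ge0$ is the spectral matrix, and $S$ is the bispectrum in a mixed time-frequency form. Put $w(\omega)=1/(1+\omega^2)$. We make three assumptions, with a constant $K\ge1$.

(A1) The $n$-point moments are continuous and bounded by $b^n\sqrt{n!}$ for some $b$. This covers bounded operators and Gaussian fields. It only serves to make the Dyson series converge absolutely to the unitary propagator, and $b$ enters no estimate.

(A2) For all $n\ge2$, $\int_{0=t_1>t_2>\dots>t_n}k_n\,dt_2\cdots dt_n\le K^n$. For $n=2,3$ the same holds with $|t_n|k_n$ in place of $k_n$.

(A3) In the variable $\omega$, $J$ is twice and $S$ once continuously differentiable. There is a function $0<\zeta\le K$ with $\int_0^\infty\zeta\le K$ such that, entrywise,
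\begin{equation}
|J|,|J'|,|J''|\le Kw,\qquad |S|,|\partial_\omega S|\le w\,\zeta(u),\qquad |Q|\le w\,\zeta(u)\zeta(v).
\end{equation}

The matrix $J$ may be singular, and nothing is assumed about $\sqrt J$. We take $0<\lambda\le1/(4K)$. The sign $\lesssim$ hides constants that depend only on $K$ and $m$.

We begin with the conventional Markov expansion \cite{vK}. Through third order, its generator is
\begin{align}
\mathcal D(t)\rho={}&-\lambda^2\int_{s<t}ds\,{\rm tr}_B[V(t),[V(s),\rho\otimes\rho_B]]\nonumber\\
&+i\lambda^3\int_{r<s<t}ds\,dr\,{\rm tr}_B[V(t),[V(s),[V(r),\rho\otimes\rho_B]]].\label{D}
\end{align}
To bound its remainder, let $\mathcal U(t,s)$ be conjugation by the exact propagator. For system superoperators $X_j$ of norm at most one, inserted at times $r\ge s_1\ge\dots\ge s_p\ge0$, set
\begin{equation}
F(r)={\rm tr}_B\big[\mathcal U(r,s_1)X_1\,\mathcal U(s_1,s_2)\cdots X_p\,\mathcal U(s_p,0)(\,\cdot\otimes\rho_B)\big].
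\end{equation}
Then $\|F\|\le1$, and $F=\Lambda$ if $p=0$. Write $A^+\rho=A\rho$ and $A^-\rho=-\rho A$. We expand $\dot F(r)$ in its Dyson series and separate, in each moment, the cumulant containing the operator at time $r$. The other vertices sum back to exact propagators, so that
\begin{equation}\label{FN}
\dot F(r)=\sum_{n\ge2}(-i\lambda)^n\sum_{a,\sigma}\int_{r=t_1>t_2>\dots>t_n>0}
\kappa^\sigma_a(t_1,\dots,t_n)\,A^{\sigma_1}_{a_1}(r)\,F^\sigma_a(r).
\end{equation}
Here $\sigma\in\{+,-\}^n$, and $F_a^\sigma$ is $F$ with the further insertions $A_{a_j}^{\sigma_j}(t_j)$ at the times $t_j$, $j\ge2$. In $\kappa_a^\sigma$ the operators with $\sigma_j=-$ come first, in increasing time order, followed by the others in decreasing time order. The rearrangement is absolutely convergent by (A1) and (A2). Equation (\ref{FN}) is an operator version of the non-Gaussian Furutsu--Novikov formula \cite{Hanggi}; its Gaussian case is used in Refs.~\cite{NR,AN}.

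It follows that $\|\dot F\|\le\sum_{n\ge2}(2\lambda K)^n\le\gamma:=8K^2\lambda^2$, whatever the insertions. Now take $p=0$ and $r=t$ in Eq.~(\ref{FN}). Applying this bound successively on $[t_2,t],\dots,[t_n,t_{n-1}]$, and then to $\Lambda$ on $[t_n,t]$, gives
\begin{equation}
\big\|F^\sigma_a(t)-A_{a_2}^{\sigma_2}(t_2)\cdots A_{a_n}^{\sigma_n}(t_n)\Lambda(t)\big\|\le2\gamma\,(t-t_n).
\end{equation}
By (A2), making this replacement for $n=2,3$ costs $O(\lambda^4)$, and so does dropping all $n\ge4$. Removing the restriction $t_n>0$ for $n=2,3$ adds terms whose norm, integrated over $t\ge0$, is at most $(2\lambda)^n\int|t_n|k_n$. Hence
\begin{equation}\label{markov}
\dot\Lambda=\mathcal D\Lambda+\mathcal R,\qquad \|\mathcal D\|\lesssim\lambda^2,\qquad
\int_0^t\|\mathcal R(s)\|\,ds\lesssim\lambda^2+\lambda^4t .
\end{equation}

The terms of Eq.~(\ref{D}) with all operators on one side of $\rho$ are $\Xi\rho+\rho\,\Xi^\dagger$, where
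\begin{equation}
\Xi(t)=-\lambda^2\int_{s<t}ds\,\langle V(t)V(s)\rangle+i\lambda^3\int_{r<s<t}ds\,dr\,\langle V(t)V(s)V(r)\rangle
\end{equation}
and the average is over the environment only. Call the sum of the other terms $\Phi(t)\rho$. Since $\mathcal D\rho$ is traceless, $\Xi+\Xi^\dagger=-\Phi^*(1)$, with $\Phi^*$ the dual map. Therefore
\begin{equation}\label{split}
\mathcal D=-i[H_{\rm LS},\cdot\,]+\Delta[\Phi],\qquad H_{\rm LS}=\tfrac i2(\Xi-\Xi^\dagger),\qquad
\Delta[\Phi]=\Phi-\tfrac12\{\Phi^*(1),\cdot\,\}.
\end{equation}
The map $\Delta$ is linear and $\|\Delta[\Phi]\|\le2\|\Phi\|$. Expanding the commutators gives $\Phi(t)=\int dy\,\Phi_y\big(t+\min(y,0)\big)$, where
\begin{align}
\Phi_y(t)\rho={}&\lambda^2\sum_{ac}C_{ca}(y)A_a(t-y)\rho A_c(t)\nonumber\\
&+\Big[-i\lambda^3\sum_{abc}\int_0^\infty du\,C_{c,ab}(y,u)A_a(t-y)A_b(t-y-u)\rho A_c(t)+{\rm H.c.}\Big].\label{Phi}
\end{align}
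Here the H.c.\ of a map $X$ is $\rho\mapsto(X\rho^\dagger)^\dagger$. In general $\Phi$ is not completely positive, and we shall see that at third order even its transition rates can be negative.

Our aim is to replace $\Phi$ by a completely positive map. We read the bracket in Eq.~(\ref{Phi}) as the interference between a one-vertex and a two-vertex amplitude, and complete the square. This requires dividing $S$ by $\sqrt J$, which may vanish. We control the division with a memory cutoff $\ell$ and a small noise floor,
\begin{equation}
J_\epsilon=J+\epsilon w\,\mathbf 1,\qquad \epsilon=\lambda^2N\le1 .
\end{equation}
We treat two choices together, each with an auxiliary weight $q(u)$.

(a) In general, take any $1\le\ell\le\lambda^{-2}$, with $N=\ell$ and $q=1$.

(b) Suppose that $S$, viewed as an $m\times m^2$ matrix, obeys
\begin{equation}\label{cond}
S(\omega,u)S(\omega,u)^\dagger\le K\,w(\omega)\,\zeta(u)^2J(\omega).
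\end{equation}
Then we may take $\ell=\infty$, with $N=1$ and $q=\sqrt\zeta$.

Let $\mathfrak h=L^2([0,\ell);\mathbb C^{m^2})$, and let $\mathcal S(\omega):\mathfrak h\to\mathbb C^m$ have kernel $S_{c,ab}(\omega,u)/q(u)$. Let $A(s)$ be the column of the operators $A_a(s)$, and $Z(s)$ the $\mathfrak h$-valued column with entries $q(u)A_a(s)A_b(s-u)$. Then $\|A\|^2\le m$, $\|Z\|^2\lesssim N$, and $\|\mathcal S\|+\|\mathcal S'\|\lesssim w$. The division is possible because
\begin{equation}\label{CS}
\|J_\epsilon^{-1/2}\mathcal S\|\lesssim w^{1/2}.
\end{equation}

In case (b), Eq.~(\ref{CS}) follows on dividing Eq.~(\ref{cond}) by $\zeta$ and integrating over $u$. In case (a) it follows from the positivity of $\rho_B$. For bounded $f\in\mathfrak h$, put
\begin{equation}
Y_f(t)=\sum_{ab}\int_0^\ell du\,f_{ab}(u)\big[B_a(t)B_b(t-u)-C_{ab}(u)\big].
\end{equation}
Its correlation $\langle Y_f(t)^\dagger Y_f(0)\rangle$ is integrable by (A2). The Fourier transform $\sigma_f(\omega)$ is the integral of $\overline{f_{cd}(v)}f_{ab}(u)$, summed over indices, against
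\begin{equation}
Q_{dcab}(\omega,v,u)+\int\frac{d\nu}{2\pi}\Big[J_{cb}(\nu)J_{da}(\omega-\nu)e^{-i\nu u+i(\omega-\nu)v}
+J_{db}(\nu)J_{ca}(\omega-\nu)e^{-i\nu(u-v)}\Big].
\end{equation}
We have $w(\nu)w(\omega-\nu)\le4w(\omega)$ and $\int\zeta^2\le K^2$. The Cauchy--Schwarz inequality and Plancherel's theorem then give $\sigma_f\lesssim w\|f\|^2$, with no dependence on $\ell$. By Bochner's theorem, the joint spectral matrix of $B_1,\dots,B_m,Y_f$ is nonnegative:
\begin{equation}
\begin{pmatrix}J&\mathcal Sf\\(\mathcal Sf)^\dagger&\sigma_f\end{pmatrix}\ge0 .
\end{equation}
Hence $\|J_\epsilon^{-1/2}\mathcal Sf\|^2\le\sigma_f$, and Eq.~(\ref{CS}) follows by density.

Near a zero of $J$, the square root of $J_\epsilon$ is not smooth uniformly in $\epsilon$. We therefore assign separate jump operators to the different sizes of the spectrum, in the spirit of the Fefferman--Phong decomposition \cite{FP}. Fix once and for all a smooth real $\chi$ supported in $[\frac12,2]$ with $\sum_\mu\chi(x/\mu)^2=1$ for $x>0$, where $\mu$ runs over the integer powers of two. With $\tilde J=J_\epsilon/w$, define the filters
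\begin{equation}\label{filters}
\hat g_\mu=\chi(\tilde J/\mu)\,J_\epsilon^{1/2},\qquad \hat h_\mu=\chi(\tilde J/\mu)\,J_\epsilon^{-1/2}\mathcal S .
\end{equation}
They satisfy
\begin{equation}\label{sumrule}
\sum_\mu\hat g_\mu^\dagger\hat g_\mu=J_\epsilon,\qquad\sum_\mu\hat g_\mu^\dagger\hat h_\mu=\mathcal S .
\end{equation}
Each $\mu$ gives a column of $m$ jump operators,
\begin{equation}\label{jump}
L_\mu(t)=\int dx\,\big[\lambda\,g_\mu(x)A(t-x)-i\lambda^2h_\mu(x)Z(t-x)\big],
\end{equation}
in which $q$ cancels. The proposed generator is
\begin{equation}\label{L}
\mathcal L(t)=-i[H_{\rm LS},\cdot\,]+\Delta[\Psi],\qquad \Psi\rho=\sum_\mu\sum_{j=1}^mL_{\mu j}\,\rho\,L_{\mu j}^\dagger .
\end{equation}
It has Lindblad form. Only scales $\epsilon/2\le\mu\lesssim1$ contribute, so there are $O(\ln\lambda^{-1})$ jump operators. For constant $H_S$, the generator is time independent in the Schr\"odinger picture.

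{\it Under (A1)--(A3), in both cases (a) and (b), the propagator $\mathcal P(t,s)$ of $\mathcal L$ obeys, for all $t\ge0$,}
\begin{equation}\label{main}
\|\Lambda(t)-\mathcal P(t,0)\|\lesssim\lambda^2+\Big(\lambda^4N+\lambda^3\int_\ell^\infty\zeta(u)\,du\Big)t .
\end{equation}
For $\zeta=Ke^{-u}$ we choose $\ell=\ln\lambda^{-1}$, and the error for $t\le\lambda^{-2}$ is $O(\lambda^2\ln\lambda^{-1})$. For $\zeta=O(u^{-1-p})$ we choose $\ell=\lambda^{-1/(1+p)}$, and it is $O(\lambda^{2-1/(1+p)})$. In case (b) it is $O(\lambda^2)$.

To prove Eq.~(\ref{main}), we first estimate the filters. By (A3), $\tilde J$ and its first two derivatives are bounded. Taylor's formula applied to $\tilde J(\omega\mp\sqrt\mu)\ge0$ gives $\pm\sqrt\mu\,\tilde J'\lesssim\tilde J+\mu$, a matrix form of Glaeser's inequality \cite{Glaeser}. With $R=(\tilde J+\mu)^{-1}$, this reads
\begin{equation}\label{gl}
\|R^{1/2}\tilde J'R^{1/2}\|\lesssim\mu^{-1/2}.
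\end{equation}
The matrix $P=\mu R$ has $P'=-\mu R\tilde J'R$ and $P''=2\mu R\tilde J'R\tilde J'R-\mu R\tilde J''R$. Since $\|R\|\le\mu^{-1}$, we get $\|\partial^jP\|\lesssim\mu^{-j/2}$ for $j\le2$. The same bounds hold for $\varphi(P)$ if $\varphi$ is a fixed smooth function of compact support: write $\varphi$ as a Fourier integral and differentiate $e^{iyP}$ by Duhamel's formula. Now
\begin{equation}
\hat g_\mu=\sqrt{w\mu}\;\varphi_1(P),\qquad \hat h_\mu=\sqrt w\;\varphi_2(P)\,\sqrt\mu\,R\tilde{\mathcal S},\qquad\tilde{\mathcal S}=\mathcal S/w,
\end{equation}
where $\varphi_1(\frac1{1+x})=x^{1/2}\chi(x)$ and $\varphi_2(\frac1{1+x})=(1+x)x^{-1/2}\chi(x)$. Equation (\ref{CS}) gives $\|R^{1/2}\tilde{\mathcal S}\|\lesssim1$, so $\|\sqrt\mu R\tilde{\mathcal S}\|\lesssim1$. The derivative of this factor is $\sqrt\mu\,(R\tilde{\mathcal S}'-R\tilde J'R\tilde{\mathcal S})$, whose norm is $\lesssim\mu^{-1/2}$ by Eq.~(\ref{gl}). Thus
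\begin{equation}\label{deriv}
\|\partial^j\hat g_\mu\|\lesssim\sqrt w\,\mu^{(1-j)/2}\quad(j\le2),\qquad
\|\partial^j\hat h_\mu\|\lesssim\sqrt w\,\mu^{-j/2}\quad(j\le1).
\end{equation}

Both filters vanish outside the closed set $E_\mu$ of frequencies at which $\tilde J$ has an eigenvalue in $[\mu/2,2\mu]$. Each frequency lies in at most $3m$ of these sets, so the numbers $e_\mu=\int_{E_\mu}w$ sum to at most $3\pi m$. We apply Carlson's inequality $\|f\|_1^2\le\|\hat f\|_2\|\hat f'\|_2$, which is Cauchy--Schwarz with the weight $a^2+x^2$, optimized over $a$. We use it in the Hilbert--Schmidt norm, comparable here to the operator norm because all ranks are at most $m$. The result is
\begin{equation}
\|g_\mu\|_1\lesssim e_\mu^{1/2}\mu^{1/4},\qquad \|xg_\mu\|_1+\|h_\mu\|_1\lesssim e_\mu^{1/2}\mu^{-1/4}.
\end{equation}
Summing over scales,
\begin{equation}\label{sums}
\sum_\mu\|g_\mu\|_1\big(\|g_\mu\|_1+\|xg_\mu\|_1\big)\lesssim1,\qquad
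\sum_\mu\|h_\mu\|_1\big(\|h_\mu\|_1+\|xg_\mu\|_1\big)\lesssim\epsilon^{-1/2}.
\end{equation}
In particular, $\|\mathcal L\|\lesssim\lambda^2+\lambda^4N\epsilon^{-1/2}\lesssim\lambda^2$.

We next compare $\Psi$ with $\Phi$. Write $X\simeq X'$ if $X-X'$ is the time derivative of a function whose norm is $\lesssim\lambda^2$ at all times. Because
\begin{equation}
X(t)-X(t+r)=-\frac d{dt}\int_0^rX(t+s)\,ds ,
\end{equation}
shifting a term by $r$ contributes at most $|r|\sup\|X\|$ to that function. We call this the cost of the shift. By (A2), $\Phi(t)\simeq\int dy\,\Phi_y(t)$.

Split $\Psi=\Psi_2+\Psi_3+\Psi_4$ according to the explicit powers of $\lambda$ in Eq.~(\ref{jump}). In $\Psi_2$, and in the half of $\Psi_3$ with $Z$ on the left, the factor to the right of $\rho$ is the adjoint of $g_\mu(x')A(t-x')$. Shift each such term by $x'$, and treat the conjugate half of $\Psi_3$ in the conjugate way. By Eq.~(\ref{sums}), the total cost is $\lesssim\lambda^2+\lambda^3N^{1/2}\epsilon^{-1/2}=2\lambda^2$.

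After the shift, the coefficients are $\sum_\mu\int dx'\,g_\mu(x')^\dagger g_\mu(x'+y)$ and $\sum_\mu\int dx'\,g_\mu(x')^\dagger h_\mu(x'+y)$. By Eq.~(\ref{sumrule}), these are the inverse Fourier transforms of $J_\epsilon$ and $\mathcal S$. We therefore recover $\int dy\,\Phi_y(t)$ with two changes. First, $C_{ca}(y)$ acquires the term $\frac\epsilon2e^{-|y|}\delta_{ca}$, which contributes $O(\lambda^2\epsilon)=O(\lambda^4N)$. Second, the range $u>\ell$ is missing. Carlson's inequality and (A3) give $\int dy\,|C_{c,ab}(y,u)|\lesssim\zeta(u)$, so this range contributes $O(\lambda^3\int_\ell^\infty\zeta)$.

The term $\Psi_4$ that completes the square needs more care, since Eq.~(\ref{sums}) gives only $\|\Psi_4\|\lesssim\lambda^4N\epsilon^{-1/2}$. We replace it by its average $\bar\Psi_4(t)$ over $[t,t+\tau]$, with $\tau=\epsilon^{-1/2}$. The cost is $\lesssim\lambda^4N/\epsilon=\lambda^2$. Let $h$ be the column of all the $h_\mu$. As $\bar\Psi_4$ is completely positive,
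\begin{equation}
\|\bar\Psi_4(t)\|=\frac{\lambda^4}\tau\sup_{\|\psi\|=1}\int_t^{t+\tau}\|(h*Z\psi)(s)\|^2ds .
\end{equation}
Put $\theta(s)=1+i(s-t)/\tau$ and $z(s)=Z(s)\psi/\theta(s)$. Then $\|z\|_2^2\lesssim N\tau$, and
\begin{equation}
h*Z\psi=\theta\,(h*z)-\frac i\tau\,(xh)*z .
\end{equation}
Equation (\ref{deriv}) and the bounded overlap of the sets $E_\mu$ give $\sup\|\hat h\|\lesssim1$ and $\sup\|\hat h'\|\lesssim\tau$. Since $|\theta|^2\le2$ on $[t,t+\tau]$, Plancherel's theorem yields $\|\bar\Psi_4\|\lesssim\lambda^4N$.

Applying $\Delta$ to these comparisons, we obtain
\begin{equation}
\mathcal L-\mathcal D=\dot{\mathcal M}+\mathcal E,\qquad\|\mathcal M\|\lesssim\lambda^2,\qquad
\|\mathcal E\|\lesssim\lambda^4N+\lambda^3\int_\ell^\infty\zeta .
\end{equation}
Together with Eq.~(\ref{markov}), this gives
\begin{equation}
\frac d{ds}\Big[\mathcal P(t,s)\big(1+\mathcal M(s)\big)\Lambda(s)\Big]
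=\mathcal P(t,s)\Big[(\mathcal M\mathcal D-\mathcal L\mathcal M-\mathcal E)\Lambda+(1+\mathcal M)\mathcal R\Big].
\end{equation}
Both $\mathcal P$ and $\Lambda$ are quantum channels and have norm one. Integrating over $0\le s\le t$ completes the proof of Eq.~(\ref{main}).

To obtain the semiclassical limit, let $H_S$ be constant, with orthogonal eigenstates $|i\rangle$ and $|f\rangle$, and let $\omega=E_i-E_f$. Define
\begin{equation}
\alpha_a=\langle f|A_a|i\rangle,\qquad
\beta_c=\sum_{ab}\int_0^\ell du\,S_{c,ab}(\omega,u)\,\langle f|A_aA_b(-u)|i\rangle .
\end{equation}
Equation (\ref{jump}) gives $\langle f|L_\mu(0)|i\rangle=\chi(\tilde J/\mu)J_\epsilon^{-1/2}(\lambda J_\epsilon\alpha-i\lambda^2\beta)$, with all matrices evaluated at $\omega$. The transition rate is therefore
\begin{equation}\label{rate}
\Gamma_{fi}=\big\|J_\epsilon^{-1/2}(\lambda J_\epsilon\alpha-i\lambda^2\beta)\big\|^2
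=\lambda^2\alpha^\dagger J(\omega)\alpha+2\lambda^3\,{\rm Im}\,\alpha^\dagger\beta+O(\lambda^4N),
\end{equation}
where Eq.~(\ref{CS}) bounds the remainder. The first term is Fermi's golden rule. The second is the interference of the first and second Born amplitudes.

We now show that the orders obtained above cannot be improved. The following three statements hold for small $\lambda$. They concern systems with $H_S=0$, and the error is the supremum over $0\le t\le\lambda^{-2}$. The constant $c_0>0$ does not depend on $\lambda$.

{\it (I) There are two fixed environments obeying (A1)--(A3), with the same two-point function, whose exact evolutions of a qubit differ by at least $c_0\lambda$. Any scheme that uses only $J$ thus errs by at least $c_0\lambda/2$ for one of them.}

{\it (II) For any fixed environment with $m=1$ and $\langle B^2\rangle>0$, there is a qubit for which every Lindblad semigroup errs by at least $c_0\lambda^2$.}

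{\it (III) There is a fixed $K$ such that, for each small $\lambda$, some environment obeys (A1)--(A3) with $m=3$ and $\zeta=Ke^{-u}$, and every continuous semigroup of positive maps errs by at least $c_0\lambda^2\ln\lambda^{-1}$ on a three-level system coupled to it.}

Classical noise suffices for (I) and (III). It fits our setting with $H_B$ the generator of time shifts. Let $W$ be a two-sided Wiener process. Let $X$ be the convolution of ${\rm sgn}[W(t)-W(t-\frac12)]$ with a fixed smooth probability density supported in $[0,\frac12]$. Then $X$ is stationary and symmetric, $|X|\le1$, and its derivatives are bounded. The value $X(t)$ depends only on the increments of $W$ in $[t-1,t]$. Its covariance $C_0$ is nonnegative and supported in $[-1,1]$, with $J_0=\int C_0>0$. Let $X_1,X_2$ be independent copies of $X$.

We start with (III). Put $\ell_*=\frac1{10}\ln\lambda^{-1}$ and
\begin{equation}
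B_1=X_1,\qquad B_2=X_2,\qquad B_3(t)=\lambda X_2(t)\int_0^{\ell_*}X_1(t-v)\,dv .
\end{equation}
Then $|B_a|\le b_a$, and $B_a(t)$ depends only on increments in $[t-r_a,t]$, where $b_1=b_2=r_1=r_2=1$, $b_3=\lambda\ell_*$ and $r_3=\ell_*+1$. In particular (A1) holds.

For (A2) we use the following result \cite{FMN}. Suppose that bounded random variables $Y_1,\dots,Y_n$ label the vertices of a graph, and that any two disjoint subfamilies with no edge between them are independent. Then their joint cumulant is at most $2^{n-1}\prod_j\|Y_j\|_\infty$ times the number of spanning trees of the graph, in modulus.

Here we join two variables when their intervals meet. Integrating over times at fixed $t_1$, an edge of a tree between variables of types $a$ and $a'$ contributes $r_a+r_{a'}\le2r_ar_{a'}$. By the weighted Cayley formula, the sum over trees is at most $2^{n-1}(\prod_jr_{a_j})(\sum_jr_{a_j})^{n-2}$. Using $x^{n-2}\le(n-2)!\,e^x$ and the symmetry of $k_n$, we find
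\begin{equation}\label{tree}
\int_{0=t_1>\dots>t_n}k_n\le\Big(4\sum_ab_ar_ae^{r_a}\Big)^n .
\end{equation}
The bracket is bounded independently of $\lambda$, because $\lambda=e^{-10\ell_*}$.

For $n\le4$, let $\varrho$ be the diameter of the set of times. A cumulant without $B_3$ is $O(1)$ and vanishes for $\varrho>3$. A cumulant containing $B_3$ is $O(\lambda\ell_*)$ and vanishes for $\varrho>3(\ell_*+1)$. Both are $O(e^{-3\varrho})$ uniformly in $\lambda$, and so are their first two time derivatives. This gives the rest of (A2). Since $3\varrho\ge|t|+u+v$ for the time arguments of $Q$, and likewise for $S$ and $J$, two integrations by parts in $t$ give (A3) with $\zeta=Ke^{-u}$ and a fixed $K$.

Couple this noise to
\begin{equation}
A_1=|1\rangle\langle0|+{\rm H.c.},\qquad A_2=|2\rangle\langle1|+{\rm H.c.},\qquad A_3=i|2\rangle\langle0|+{\rm H.c.}
\end{equation}
The generator $\mathcal D$ is constant. We have $\langle2|A_a|0\rangle=i\delta_{a3}$ and $\langle2|A_aA_b|0\rangle=\delta_{a2}\delta_{b1}$, so Eq.~(\ref{Phi}) gives
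\begin{equation}
\langle2|\mathcal D(|0\rangle\langle0|)|2\rangle=\lambda^2J_{33}(0)-2\lambda^3\int_0^\infty S_{3,21}(0,u)\,du .
\end{equation}
Let $G=C_0*C_0$, which is nonnegative, is supported in $[-2,2]$, and has integral $J_0^2$. By independence, $S_{3,21}(0,u)=\lambda\int_0^{\ell_*}G(u-v)\,dv$ and $J_{33}(0)=\lambda^2I$, where
\begin{equation}
I=\int_0^{\ell_*}\!\!\int_0^{\ell_*}G(u-v)\,du\,dv\ge(\ell_*-2)J_0^2 .
\end{equation}
Since $\int_0^\infty S_{3,21}(0,u)\,du\ge\lambda I$, the rate is negative:
\begin{equation}\label{neg}
\langle2|\mathcal D(|0\rangle\langle0|)|2\rangle\le-\lambda^4(\ell_*-2)J_0^2 .
\end{equation}
On the other hand, Eq.~(\ref{markov}) and Duhamel's formula give
\begin{equation}\label{close}
\|\Lambda(t)-e^{t\mathcal D}\|\lesssim\lambda^2\qquad(0\le t\le\lambda^{-2}).
\end{equation}

Choose $T=c_1\lambda^{-2}$, with a fixed $0<c_1\le1$ so small that $\|e^{t\mathcal D}-1\|\le\frac14$ for $t\le T$. Let $e^{t\mathcal G}$ be a positive semigroup, and put $\delta=\sup_{t\le T}\|e^{t\mathcal G}-e^{t\mathcal D}\|$. If $\delta>\frac14$, the claim follows from Eq.~(\ref{close}).

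Otherwise both semigroups stay within $\frac12$ of the identity on $[0,T]$. On that ball the power series of the logarithm has Lipschitz constant 2. It returns $t\mathcal G$ and $t\mathcal D$ for small $t$, and hence on all of $[0,T]$ by analyticity. Thus $\|\mathcal G-\mathcal D\|\le2\delta/T$. Positivity requires $\langle2|\mathcal G(|0\rangle\langle0|)|2\rangle\ge0$, so Eq.~(\ref{neg}) forces
\begin{equation}
\delta\ge\tfrac12c_1J_0^2\,\lambda^2(\ell_*-2).
\end{equation}
With Eq.~(\ref{close}), this proves (III). The nonpositive semigroup $e^{t\mathcal D}$ has error $O(\lambda^2)$ here, so the logarithm is due to the requirement of positivity.

For (I) and (II), take a qubit with $A=|1\rangle\langle1|$. Then $\Lambda(t)$ multiplies $|1\rangle\langle0|$ by a number $\xi(t)$. For (I), let $B=\pm(X_1+X_2+X_1X_2)$. The assumptions are checked as above, with $r=1$ and $b=3$. Both signs give the same $J$, while $\iint\langle B(0)B(s)B(s')\rangle\,ds\,ds'=\pm6J_0^2$. Equation (\ref{close}) then gives
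\begin{equation}
\xi(\lambda^{-2})=\exp\big[-\tfrac12J(0)\pm i\lambda J_0^2\big]+O(\lambda^2),
\end{equation}
and the two values differ at order $\lambda$.

For (II), the Dyson series at fixed $t$ gives
\begin{equation}
\xi(2t)-\xi(t)^2=-\lambda^2\int_0^t\!\!\int_0^tC(s+s')\,ds\,ds'+O(\lambda^3).
\end{equation}
The integral is nonzero for small $t$, since $C(0)>0$. If a Lindblad semigroup has error $\delta$, then $\|\Lambda(2t)-\Lambda(t)^2\|\le3\delta$. This proves (II).

The logarithm is absent whenever Eq.~(\ref{cond}) holds, for example if $S=0$ or if $J\ge c_0w\mathbf 1$. It is also absent for a free Fermi gas coupled through the density of one local mode, $B=\psi^\dagger\psi-\langle\psi^\dagger\psi\rangle$, whatever the zeros of $J$. Suppose that $n_+(t)=\langle\psi(t)\psi^\dagger\rangle$, $n_-(t)=\langle\psi^\dagger(t)\psi\rangle$ and their first two derivatives are $O(e^{-2|t|})$. The $n$th cumulant is a sum of $(n-1)!$ loops of these functions, and each loop has total length at least $2\varrho$. This gives (A2) and (A3) with $\zeta=Ke^{-u}$. Moreover,
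\begin{equation}
C(t)=n_+(t)n_-(t),\qquad C(t,u)=n_-(t+u)n_+(t)n_+(u)-n_-(t)n_+(t+u)n_-(u).
\end{equation}
Since $\hat n_\pm\ge0$, we obtain $|S(\omega,u)|\le J(\omega)\big(|n_+(u)|+|n_-(u)|\big)$, which implies Eq.~(\ref{cond}) for large enough $K$.

These results have definite limits. The constants depend on the number $m$ of coupling operators, so extensive couplings in the thermodynamic limit are not covered. Assumptions (A2) and (A3) exclude spectral kinks, such as that of an Ohmic bath at zero temperature. Exact detailed balance is not claimed. Statement (III) is a worst-case bound for time-independent generators: its environment varies with $\lambda$ inside a fixed class.

In conclusion, the golden rule can be carried to third order in Lindblad form for non-Gaussian environments, with no condition on the level structure of the system. For exponentially decaying correlations, the generator (\ref{L}) lowers the worst-case error on the kinetic time scale from at least order $\lambda$ to order $\lambda^2\ln\lambda^{-1}$, and no positive semigroup attains a smaller order. Under condition (\ref{cond}) the error is of order $\lambda^2$, which is again optimal.

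\end{document}
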